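\documentclass[reqno,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\title{On partitions of the Hamming space:\\
vertex boundary and robust three-candidate elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, asymptotically, the least vertex boundary of a partition of
$\{1,2,3\}^n$ into three sets of given densities. It follows that, among
balanced three-candidate voting rules, the probability that $o(\sqrt n)$
altered ballots can overturn the result is asymptotically minimized by a
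simple cyclic rule, and not by plurality.
\end{abstract}

\section{Introduction}

The vertex isoperimetric problem in the discrete cube was solved by Harper in
\cite{harper66}, and asymptotic versions for larger alphabets were later
obtained in \cite{ABS,harper99}. These results concern a single set. In this
paper we consider the same problem for partitions.

The question is most easily described in terms of elections. Let
$[m]=\{1,\ldots,m\}$, and endow $[m]^n$ with the uniform measure $\mu$ and the
Hamming distance $d$. A \emph{voting rule} for $m$ candidates and $n$ voters is
a map $f:[m]^n\to[m]$, and
$$
V_k(f):=\mu\bigl(\{x:\ f(y)\neq f(x)\text{ for some $y$ with }d(x,y)\leq k\}\bigr)
$$
is the probability that an adversary, who sees all the ballots and may alter
$k$ of them, can change the winner. In particular $V_1(f)$ is the measure of
the vertex boundary of the partition $\{f=a\}$, $a\in[m]$. For the usual rules
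$V_k$ is infinitesimal exactly when $k=o(\sqrt n)$ (see \cite{MPR} for a study
of this threshold), and this is the range we shall consider.

When $m=2$ and $n$ is odd, Harper's theorem says that majority minimizes $V_k$
among the rules giving the same chance to both candidates. The problem of
extending this to more candidates, which calls for a version of Harper's
inequality for several sets, is raised in Heilman's survey \cite{survey}. The
natural guess is plurality. For \emph{random} alterations of the ballots, the
analogous guess is the Plurality is Stablest conjecture of \cite{KKMO}. That
conjecture holds for three candidates and correlations up to $2/5$
\cite{heilman26}, and has recently been disproved for a very large number of
candidates \cite{lu}.

We show that against an adversary plurality is not optimal already for three
candidates, and we identify a rule which is. Let $N_a$ be the number of votes
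received by $a\in[3]$, with indices taken modulo $3$. The \emph{cyclic rule}
elects the unique candidate $a$ such that
\begin{equation}\label{eq:cyclic}
N_a>\frac n3\qquad\text{and}\qquad N_{a+1}\leq\frac n3
\end{equation}
(and candidate $1$ if $N_1=N_2=N_3$). Ties in plurality will always be broken
in favour of the smallest label.

\begin{theorem}\label{main}
Let $1\leq k_n=o(\sqrt n)$, and let $f_n:[3]^n\to[3]$ satisfy
$\mu(f_n=a)\to 1/3$ for all $a$. Then
\begin{equation}\label{eq:main}
\liminf_{n\to\infty}\frac{\sqrt n}{k_n}\,V_{k_n}(f_n)\geq\frac{9}{2\sqrt\pi}.
\end{equation}
For the cyclic rule the limit exists and equals $9/(2\sqrt\pi)=2.53\ldots$,
while for plurality it equals $3\sqrt{3/\pi}=2.93\ldots$
\end{theorem}

The cyclic rule treats all voters alike, and the winner is never harmed by
receiving an additional vote. Geometrically, both rules cut the plane of the
vote counts into three sectors of $120$ degrees, and they differ by a rotation
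of $30$ degrees. Random noise does not see this rotation in the limit, but the
Hamming distance does. We also point out that \eqref{eq:main} cannot be
obtained by estimating one cell at a time: the example of the sets
$\{N_1\geq j\}$ shows that this method gives at best the constant $2.31\ldots$

The lower bound is a particular case of an inequality valid for any number of
cells, with any densities. To state it, we denote by $I(v)$ the sum of the
Gaussian perimeters of the cells of the simplicial partition with masses $v$
(see Section~\ref{sec:gauss}), and we set
$$
\sigma_m:=\frac{\sqrt{\lfloor m^2/4\rfloor}}{m},\qquad
\kappa_m:=\E\max_{a\in[m]}Z_a,
$$
where $Z_a$ are independent standard Gaussians. When $v$ is uniform,
$I(v)=\sqrt2\,\kappa_m$.

\begin{theorem}\label{general}
Let $m\geq2$, let $v\in(0,1)^m$ be a probability vector, and let
$1\leq k_n=o(\sqrt n)$. If $f_n:[m]^n\to[m]$ satisfy $\mu(f_n=a)\to v_a$ for
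all $a$, then
\begin{equation}\label{eq:general}
\liminf_{n\to\infty}\frac{\sqrt n}{k_n}\,V_{k_n}(f_n)\geq\frac{I(v)}{\sigma_m}.
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] if $m=3$, the bound is attained for every $v$;
\item[(b)] if $v$ is uniform and $k_n\to\infty$, there are such rules $f_n$ with
$$
\limsup_{n\to\infty}\frac{\sqrt n}{k_n}\,V_{k_n}(f_n)\leq
\sqrt{\frac{12m}{m+1}}\,\kappa_m<\sqrt{\frac32}\,\frac{I(v)}{\sigma_m},
$$
while for plurality the limit is $2\sqrt m\,\kappa_m$.
\end{itemize}
\end{theorem}

Hence, in the setting of (b), plurality loses at least a factor
$\sqrt{(m+1)/3}$ for every $m\geq3$. We do not determine the exact constant for
$m\geq4$, nor the optimal rule when $k$ is of order $\sqrt n$, nor the optimum
among the rules which are equivariant under all permutations of the candidates.

The main new ingredient is a sharp bound for the noise sensitivity
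$\mathcal N_t(A)$ of a set $A\subset[m]^n$ (see Section~\ref{sec:noise}) in
terms of its inner vertex boundary
$$
\partial A:=\{x\in A:\ d(x,y)=1\text{ for some }y\notin A\}.
$$

\begin{theorem}\label{ledoux}
Let $\theta(t):=\arccos(e^{-t})/\sqrt{2\pi}$. For all $m\geq2$ and $t,\eps>0$
there exists $C=C(m,t,\eps)$ such that, for all $n$ and all $A\subset[m]^n$,
\begin{equation}\label{eq:ledoux}
\mathcal N_t(A)\leq\bigl(\sigma_m\theta(t)+\eps\bigr)\sqrt n\,\mu(\partial A)
+C\sqrt{\mu(\partial A)}.
\end{equation}
\end{theorem}

This is a discrete form of an inequality of Ledoux \cite{ledoux}, which bounds
the Gaussian noise sensitivity by $\theta(t)$ times the perimeter, and its proof
starts from the same semigroup argument. In the cube, estimates of this kind
with a non-sharp constant are known, see for instance \cite{EKLM}. To get the
sharp constant we compare the set, as seen by the semigroup from a point $x$,
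with a halfspace depending on $x$, and we show that the errors in this
comparison are discrete divergences, bounded in $L^2$ independently of $n$.
Theorem~\ref{general} then follows by combining \eqref{eq:ledoux} with the
invariance principle of \cite{MOO,IM}, the dimension reduction of \cite{HT} and
the Gaussian multi-bubble theorem of \cite{MN}. Since $t$ is eventually sent to
$0$, no case of the Plurality is Stablest conjecture is needed.

\section{Preliminary results}

Throughout, $m\geq2$ is fixed and $v\in(0,1)^m$ is a probability vector. We
write $\chi_A$ for the characteristic function of a set $A$ and $s_+$ for the
positive part of $s$. We denote by $\gamma$ the standard Gaussian measure on
$\R^D$, whatever the dimension $D$, and by $\varphi$ and $\Phi$ the
one-dimensional Gaussian density and distribution function.

\subsection{Gaussian partitions}\label{sec:gauss}

The Gaussian perimeter of a Borel set $E\subset\R^D$ is
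$$
P(E):=\sup\left\{\int_E({\rm div}\,\Xi-\langle z,\Xi\rangle)\,d\gamma:\
\Xi\in C^1_c(\R^D;\R^D),\ |\Xi|\leq1\right\}.
$$
For $\beta\in\R^m$, the sets
$$
S_a:=\{z\in\R^m:\ z_a+\beta_a>z_b+\beta_b\text{ for all }b\neq a\}
$$
are invariant under translations along $(1,\ldots,1)$, so they can be viewed as
a partition of $\R^{m-1}$, up to a null set. Such partitions are called
\emph{simplicial}. When $m=3$ they consist of three sectors of $120$ degrees
with a common vertex. The following is the theorem of Milman and Neeman
\cite{MN}.

\begin{theorem}\label{thm:MN}
For every $v$ there is a simplicial partition with $\gamma(S_a)=v_a$ for all
$a$. Setting $I(v):=\sum_aP(S_a)$, every Borel partition $E_1,\ldots,E_m$ of
$\R^{m-1}$ with $\gamma(E_a)=v_a$ satisfies $\sum_aP(E_a)\geq I(v)$.
\end{theorem}

Let ${\rm gap}(z)$ be the difference between the largest and the second largest
coordinate of $z\in\R^m$. Since
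$\gamma({\rm gap}>r)=m\int_\R\varphi(s+r)\Phi(s)^{m-1}\,ds$ for $r\geq0$,
differentiating at $r=0$ we get
\begin{equation}\label{eq:gap}
\gamma({\rm gap}\leq r)=\kappa_mr+o(r)\qquad\text{as $r\downarrow0$.}
\end{equation}
For $\beta=0$ the distance of $z$ from the boundary of its cell is
${\rm gap}(z)/\sqrt2$. Therefore $I(v)=\sqrt2\,\kappa_m$ when $v$ is uniform.

Let now $X,X'$ be independent standard Gaussian vectors in $\R^D$, and set
$X_\alpha:=X\cos\alpha+X'\sin\alpha$. For $E\subset\R^D$ Borel and
$\alpha\in[0,\pi/2]$ we define
$$
\delta_E(\alpha):=\E|\chi_E(X)-\chi_E(X_\alpha)|,
$$
and for $t>0$ we set
\begin{equation}\label{eq:defG}
\mathcal G_t(v):=\inf\ \frac12\sum_{a=1}^m\delta_{E_a}\bigl(\arccos e^{-t}\bigr),
\end{equation}
the infimum being taken over all $D$ and all Borel partitions of $\R^D$ with
$\gamma(E_a)=v_a$. In other words, $1-\mathcal G_t(v)$ is the largest noise
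stability, at correlation $e^{-t}$, of a partition with masses $v$. We shall
use the dimension reduction of Heilman and Tarter \cite[Theorem~1.9]{HT} (see
also \cite[Theorem~6.1]{lu} for equal masses).

\begin{theorem}\label{thm:HT}
The infimum in \eqref{eq:defG} does not change if we restrict to $D=m-1$.
\end{theorem}

These two theorems control $\mathcal G_t(v)$ for small $t$. In the proof we use
the subadditivity of $\delta_E$, which was exploited in \cite{KKO}.

\begin{proposition}\label{lownoise}
We have $\displaystyle\liminf_{t\downarrow0}\mathcal G_t(v)/\theta(t)\geq I(v)$.
\end{proposition}

\begin{proof}
We may assume that the $\liminf$ is a finite number $\Lambda$. By
Theorem~\ref{thm:HT} there are $\alpha_j\downarrow0$ and partitions
$(E_{a,j})_a$ of $\R^{m-1}$ with masses $v$ such that
$$
\lim_{j\to\infty}\frac{\delta_{E_{a,j}}(\alpha_j)}{\alpha_j}=\Lambda_a,
\qquad \sqrt{\frac\pi2}\sum_{a=1}^m\Lambda_a=\Lambda.
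$$
Each function $\delta_E$ is nondecreasing, by the Hermite expansion of
$\chi_E$, and it is subadditive, because $(X_\eta,X_{\eta+\alpha})$ has the same
law as $(X,X_\alpha)$. Hence, for $\alpha\in(0,\pi/4)$,
\begin{equation}\label{eq:subadd}
\limsup_{j\to\infty}\delta_{E_{a,j}}(\alpha)\leq
\limsup_{j\to\infty}\lceil\alpha/\alpha_j\rceil\,\delta_{E_{a,j}}(\alpha_j)
=\Lambda_a\alpha.
\end{equation}
Let $U_s$ be the Ornstein--Uhlenbeck semigroup in $\R^{m-1}$. The operators
$U_s$, $s>0$, are compact in $L^2(\gamma)$, and
$\|\chi_E-U_s\chi_E\|_{L^1(\gamma)}=\delta_E(\arccos e^{-s})$. So
\eqref{eq:subadd} shows that the sequences $(\chi_{E_{a,j}})_j$ are totally
bounded in $L^1(\gamma)$. Along a subsequence they converge to the
characteristic functions of a partition $(E_a)_a$ with masses $v$, and
$\delta_{E_a}(\alpha)\leq\Lambda_a\alpha$ for $\alpha\in(0,\pi/4)$.

Fix $s>0$ and consider the smooth function $u=U_s\chi_{E_a}$. If $Z$ is a third
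independent standard Gaussian vector, then $e^{-s}X+\sqrt{1-e^{-2s}}Z$ and
$e^{-s}X_\alpha+\sqrt{1-e^{-2s}}Z$ are standard Gaussian vectors with
correlation at least $\cos\alpha$. Thus
$\E|u(X_\alpha)-u(X)|\leq\delta_{E_a}(\alpha)\leq\Lambda_a\alpha$. Dividing by
$\alpha$ and letting $\alpha\downarrow0$, Fatou's lemma gives
$$
\sqrt{\frac2\pi}\int|\nabla u|\,d\gamma=\E|\langle\nabla u(X),X'\rangle|\leq\Lambda_a.
$$
Letting $s\downarrow0$ we obtain $P(E_a)\leq\sqrt{\pi/2}\,\Lambda_a$, and
Theorem~\ref{thm:MN} yields $I(v)\leq\Lambda$.
\end{proof}

\subsection{The noise semigroup and the invariance principle}\label{sec:noise}

We denote by $\pi$ the uniform measure on $[m]$, so that $\mu=\pi^{\otimes n}$,
and by $\|\cdot\|_2$ the norm of $L^2(\mu)$. For $x\in[m]^n$ and $y\in[m]$, let
$x^{i\to y}$ be the point obtained from $x$ by replacing $x_i$ with $y$. We set
$$
L_iF(x):=F(x)-\int F(x^{i\to y})\,d\pi(y),\qquad L:=\sum_{i=1}^nL_i,\qquad T_t:=e^{-tL}.
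$$
The $L_i$ are commuting orthogonal projections in $L^2(\mu)$. With
$\rho=e^{-t}$ we have $T_tF(x)=\E F(Y)$, where
\begin{equation}\label{eq:lawY}
\text{$Y_1,\ldots,Y_n$ are independent and $Y_i$ has law $\rho\,\delta_{x_i}+(1-\rho)\pi$.}
\end{equation}
The spectral theorem gives
\begin{equation}\label{eq:analytic}
\|LT_tF\|_2\leq\|F\|_2/t.
\end{equation}
The \emph{noise sensitivity} of $A\subset[m]^n$ is
$$
\mathcal N_t(A):=\int_A(\chi_A-T_t\chi_A)\,d\mu
=\frac12\int\E|\chi_A(x)-\chi_A(Y)|\,d\mu(x).
$$
From the second expression we see that
\begin{equation}\label{eq:lipN}
|\mathcal N_t(A)-\mathcal N_t(B)|\leq\mu(A\triangle B).
\end{equation}

The vertex boundary will enter only through the following remark.

\begin{lemma}\label{lines}
For all $A\subset[m]^n$, $G:[m]^n\to\R$ and $i\in[n]$,
$$
\int_AL_iG\,d\mu\leq\int_{\partial A}(L_iG)_+\,d\mu.
$$
In particular $\|L_i\chi_A\|_2^2\leq\mu(\partial A)$.
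\end{lemma}

\begin{proof}
The function $L_iG$ has zero sum on each line $\{x^{i\to y}:y\in[m]\}$, so the
lines contained in $A$ do not contribute to the left hand side. On any other
line, all points of $A$ belong to $\partial A$. The last statement is the case
$G=\chi_A$.
\end{proof}

The numbers $\|L_i\chi_A\|_2^2$ are the influences of $A$. When they are small,
the multidimensional form, due to Isaksson and Mossel \cite{IM}, of the
invariance principle of \cite{MOO} provides a Gaussian partition having almost
the same masses and noise stability as a given discrete one. The masses can
then be corrected by changing the partition on a set of small measure. We shall
use the result in the following form (see also \cite[Theorem~35.1]{lu} for
equal masses), where $n$ may run along any subsequence.

\begin{theorem}\label{thm:IM}
Let $(A^n_a)_{a\in[m]}$ be partitions of $[m]^n$ such that $\mu(A^n_a)\to v_a$
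for all $a$ and $\max_{a,i}\|L_i\chi_{A^n_a}\|_2\to0$. Then, for all $t>0$,
$$
\liminf_{n\to\infty}\sum_{a=1}^m\mathcal N_t(A^n_a)\geq\mathcal G_t(v).
$$
\end{theorem}

\subsection{Discrete gradients and divergences}

We write $\langle\cdot,\cdot\rangle_\pi$ and $|\cdot|_\pi$ for the scalar
product and the norm of $L^2(\pi)$, and we denote by $H\subset L^2(\pi)$ the
subspace of functions with zero mean. Notice that
$\max|g|\leq\sqrt m\,|g|_\pi$. If $g\in H$ and $S=\{g>0\}$, then
\begin{equation}\label{eq:spread}
\int g_+\,d\pi=\langle g,\chi_S-\pi(S)\rangle_\pi
\leq\sqrt{\pi(S)(1-\pi(S))}\,|g|_\pi\leq\sigma_m|g|_\pi.
\end{equation}
(The number $\sigma_m^2$ is the spread constant, in the sense of \cite{ABS}, of
the complete graph on $m$ vertices.)

The \emph{gradient} of $G:[m]^n\to\R$ at $x$ is the family
$g_1^x,\ldots,g_n^x\in H$ defined by
\begin{equation}\label{eq:grad}
g_i^x(y):=L_iG(x^{i\to y}).
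\end{equation}
Thus $L_iG(x)=g_i^x(x_i)$, and the function $g_i^x$ does not depend on $x_i$.
The next lemma is a law of large numbers: in a sum over $i$, evaluation at
$x_i$ can be replaced by integration with respect to $\pi$. Its proof is the
discrete analogue of the standard $L^2$ estimate for the Gaussian divergence.

\begin{lemma}\label{divergence}
Let $\Psi:H\to L^2(\pi)$ be $\ell$-Lipschitz, with $\Psi(0)=0$, and set
$$
D(x):=\sum_{i=1}^n\left(\Psi(g_i^x)(x_i)-\int\Psi(g_i^x)\,d\pi\right).
$$
Then $\|D\|_2\leq\ell\,\|LG\|_2$.
\end{lemma}

\begin{proof}
Set $h_i(x):=\Psi(g_i^x)(x_i)$. Since $g_i^x$ does not depend on $x_i$, we have
$D=\sum_iL_ih_i$. As the $L_i$ are self-adjoint and commute,
$$
\|D\|_2^2=\sum_{i,j}\int L_jh_i\,L_ih_j\,d\mu\leq\sum_{i,j}\|L_jh_i\|_2^2.
$$
We claim that $\|L_jh_i\|_2\leq\ell\,\|L_jL_iG\|_2$ for all $i,j$. If $j=i$,
$$
\|L_ih_i\|_2^2\leq\|h_i\|_2^2=\int|\Psi(g_i^x)|_\pi^2\,d\mu(x)
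\leq\ell^2\int|g_i^x|_\pi^2\,d\mu(x)=\ell^2\|L_iG\|_2^2.
$$
If $j\neq i$, let $x$ have law $\mu$ and let $x'$ be obtained from $x$ by
resampling the $j$-th coordinate. Integrating first with respect to $x_i=x_i'$,
\begin{align*}
\|L_jh_i\|_2^2&=\frac12\E\bigl(h_i(x)-h_i(x')\bigr)^2
=\frac12\E\bigl|\Psi(g_i^x)-\Psi(g_i^{x'})\bigr|_\pi^2\\
&\leq\frac{\ell^2}2\E\bigl|g_i^x-g_i^{x'}\bigr|_\pi^2=\ell^2\|L_jL_iG\|_2^2.
\end{align*}
This proves the claim. Finally, each $L_jL_i$ is an orthogonal projection, so
that $\sum_{i,j}\|L_jL_iG\|_2^2=\int G\,L^2G\,d\mu=\|LG\|_2^2$.
\end{proof}

\subsection{Comparison with halfspaces}

Let $\xi_1,\ldots,\xi_n$ be independent centered random variables with
$|\xi_i|\leq M$, and let $w$ be the variance of $\xi:=\sum_i\xi_i$. Among all
random variables $\zeta$ with values in $[0,1]$, the quantity $\E[\zeta\xi]$ is
maximized by the characteristic function of the halfspace $\{\xi>0\}$. By the
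Berry--Esseen theorem in the Wasserstein distance \cite[Chapter~3]{CGS}, the
law of $\xi$ is within $C_0\sum_i\E|\xi_i|^3/w\leq C_0M$ of the centered
Gaussian law of variance $w$, with $C_0$ an absolute constant. Hence
\begin{equation}\label{eq:halfspace}
\E[\zeta\xi]\leq\E\,\xi_+\leq\sqrt{\frac{w}{2\pi}}+C_0M,
\end{equation}
where, here and in the next proof, $2\pi$ has its usual numerical meaning. We
apply this to linear statistics of the vector $Y$ in \eqref{eq:lawY}. A related
representation of the gradient of $T_tF$ is used, in the cube, in \cite{IVV}.
Let us set
$$
c(t):=\theta'(t)=\frac{e^{-t}}{\sqrt{2\pi(1-e^{-2t})}}.
$$

\begin{proposition}\label{pointwise}
Let $F:[m]^n\to[0,1]$, $t>0$ and $G=T_tF$.
\begin{itemize}
\item[(a)] At every point, $\sum_i|L_iG|\leq\frac12\sqrt{n/t}$.
\item[(b)] For every $\eta>0$ there is a function $R$ such that, at every point,
$$
\sum_{i=1}^n(L_iG)_+\leq\sigma_m\bigl(c(t)+\eta\bigr)\sqrt n+R,
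\qquad\text{and}\qquad\|R\|_2\leq C.
$$
The constant $C$ depends only on $m,\eta,t$, and is bounded when $t$ varies in a
compact subset of $(0,\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $x$, write $g_i=g_i^x$ and $\rho=e^{-t}$, and let $Y$ be as in
\eqref{eq:lawY}. If $F_i(y):=\E F(Y^{i\to y})$, then
$G(x^{i\to y})=\rho F_i(y)+(1-\rho)\int F_i\,d\pi$, so that
$$
g_i=\rho\left(F_i-\int F_i\,d\pi\right).
$$
For $g,\tau\in H$, a direct computation gives
$$
{\rm Cov}\bigl(g(Y_i),\tau(Y_i)\bigr)
=(1-\rho)\bigl[\langle g,\tau\rangle_\pi+\rho\,g(x_i)\tau(x_i)\bigr].
$$
Given $\tau_1,\ldots,\tau_n\in H$, consider the centered variables
$\xi_i:=\tau_i(Y_i)-\rho\,\tau_i(x_i)$ and their sum $\xi$. Since
$\E[F(Y)\xi_i]={\rm Cov}(F_i(Y_i),\tau_i(Y_i))$, we obtain
\begin{align}
\E[F(Y)\xi]&=\frac{1-\rho}{\rho}\sum_i
\bigl[\langle g_i,\tau_i\rangle_\pi+\rho\,g_i(x_i)\tau_i(x_i)\bigr],\label{eq:corr}\\
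w:=\E\,\xi^2&=(1-\rho)\sum_i\bigl[|\tau_i|_\pi^2+\rho\,\tau_i(x_i)^2\bigr].\label{eq:var}
\end{align}

To prove (a), take $\tau_i=g_i$. Then $w/\rho=\E[F(Y)\xi]\leq\frac12\sqrt w$,
because $F(Y)$ has variance at most $1/4$. So $w\leq\rho^2/4$, and
\eqref{eq:var} gives
$$
\sum_i\bigl(L_iG(x)\bigr)^2=\sum_ig_i(x_i)^2\leq\frac{\rho}{4(1-\rho)}\leq\frac1{4t}.
$$
The Cauchy--Schwarz inequality gives (a).

To prove (b), set $\lambda:=\sqrt n/\eta$ and take $\tau_i=\tau(g_i)$, where
$$
\tau(g):=\frac{g}{\max\{|g|_\pi,1/\lambda\}}
$$
is the nearest point projection of $\lambda g$ on the unit ball of $H$. Thus
$\tau$ is $\lambda$-Lipschitz and
\begin{equation}\label{eq:tau}
|\tau(g)|_\pi\leq1,\qquad\max|\tau(g)|\leq\sqrt m,\qquad
|g|_\pi\leq\langle g,\tau(g)\rangle_\pi+1/\lambda.
\end{equation}
Consider the following maps from $H$ to $L^2(\pi)$, the operations on functions
being pointwise:
$$
\Psi_0(g):=g_+,\qquad\Psi_1(g):=g\,\tau(g),\qquad\Psi_2(g):=\tau(g)^2.
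$$
They vanish at $0$, and their Lipschitz constants are at most $1$, $3\sqrt m$
and $2\sqrt m\,\lambda$ respectively. (For $\Psi_1=g^2/q(g)$, with
$q(g)=\max\{|g|_\pi,1/\lambda\}$, differentiate along a segment, using that $q$
is $1$-Lipschitz and that $\max|g|\leq\sqrt m\,q(g)$.) Let $D_0,D_1,D_2$ be the
corresponding functions in Lemma~\ref{divergence}. By \eqref{eq:analytic},
\begin{equation}\label{eq:errors}
\|D_0\|_2\leq\frac1t,\qquad\|D_1\|_2\leq\frac{3\sqrt m}{t},\qquad
\frac{\|D_2\|_2}{\sqrt n}\leq\frac{2\sqrt m}{\eta t}.
\end{equation}
In terms of these functions, \eqref{eq:corr} and \eqref{eq:var} read
\begin{align*}
\E[F(Y)\xi]&=\frac{1-\rho^2}{\rho}\sum_i\langle g_i,\tau_i\rangle_\pi+(1-\rho)D_1(x),\\
w&=(1-\rho^2)\sum_i|\tau_i|_\pi^2+\rho(1-\rho)D_2(x)\leq(1-\rho^2)n+|D_2(x)|.
\end{align*}
Now we apply \eqref{eq:halfspace} with $M=2\sqrt m$, together with the
inequality $\sqrt{p+s}\leq\sqrt p+s/\sqrt p$. We get
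$$
\sum_i\langle g_i,\tau_i\rangle_\pi\leq c(t)\sqrt n+R_1(x),
$$
where
$$
R_1:=\frac{\rho}{1-\rho^2}
\left(|D_1|+\frac{|D_2|}{\sqrt{(1-\rho^2)n}}+2C_0\sqrt m\right).
$$
Finally, by \eqref{eq:spread} and \eqref{eq:tau},
\begin{align*}
\sum_i\bigl(L_iG(x)\bigr)_+&=\sum_i\int(g_i)_+\,d\pi+D_0(x)
\leq\sigma_m\sum_i|g_i|_\pi+D_0(x)\\
&\leq\sigma_m\bigl(c(t)\sqrt n+R_1(x)+\eta\sqrt n\bigr)+D_0(x).
\end{align*}
So (b) holds with $R=\sigma_mR_1+D_0$, whose norm is controlled by
\eqref{eq:errors}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ledoux}]
By Lemma~\ref{lines},
$$
\mathcal N_t(A)=\int_0^t\int_ALT_s\chi_A\,d\mu\,ds
\leq\int_0^t\int_{\partial A}\sum_{i=1}^n(L_iT_s\chi_A)_+\,d\mu\,ds.
$$
Let $s_0:=\min\{t,\eps^2/4\}$. By Proposition~\ref{pointwise}(a), the interval
$(0,s_0)$ contributes at most
$\sqrt{s_0n}\,\mu(\partial A)\leq\frac\eps2\sqrt n\,\mu(\partial A)$. For
$s\in[s_0,t]$ we use Proposition~\ref{pointwise}(b) with $\eta=\eps/(2t)$, and
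the bound $\int_{\partial A}|R|\,d\mu\leq\|R\|_2\sqrt{\mu(\partial A)}$. Since
$\int_0^tc(s)\,ds=\theta(t)$ and $\sigma_m\leq1$, we obtain \eqref{eq:ledoux}.
\end{proof}

\section{Cyclic rules}

In this section we compute the asymptotic behaviour of $V_k$ for the rules in
Theorems~\ref{main} and~\ref{general}. We begin with three candidates, and we
set $\sigma:=\sigma_3=\sqrt2/3$, so that each $N_a$ has variance $\sigma^2n$.

\begin{definition}
Let $b\in\R^3$ with $b_1+b_2+b_3=0$, and set $q_a:=n/3+b_a\sigma\sqrt n$. The
\emph{cyclic rule with thresholds $b$} elects the candidate $a$ such that
$N_a>q_a$ and $N_{a+1}\leq q_{a+1}$. If $N_a=q_a$ for all $a$, it elects
candidate $1$.
\end{definition}

The definition is well posed. Indeed $\sum_aN_a=\sum_aq_a$, so outside the
exceptional case $\{a:N_a>q_a\}$ is a nonempty proper subset of the $3$-cycle,
and exactly one of its elements has its successor outside it. For $b=0$ we
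recover \eqref{eq:cyclic}.

\begin{proposition}\label{cyclic}
For every $v$ there is $b$ (with $b=0$ if $v$ is uniform) such that the cyclic
rules $f_n$ with thresholds $b$ satisfy $\mu(f_n=a)\to v_a$ and, whenever
$1\leq k_n=o(\sqrt n)$,
$$
\limsup_{n\to\infty}\frac{\sqrt n}{k_n}\,V_{k_n}(f_n)\leq\frac{I(v)}{\sigma}.
$$
\end{proposition}

\begin{proof}
Let $\nu_1,\nu_2,\nu_3\in\R^2$ be unit vectors with zero sum, and let $Z$ be a
standard Gaussian vector in $\R^2$. By the central limit theorem, the vector
with components $(N_a-n/3)/(\sigma\sqrt n)$ converges in law to
$(\langle Z,\nu_a\rangle)_a$. Hence $\mu(f_n=a)\to\gamma(S_a)$, where
$$
S_a:=\{z\in\R^2:\ \langle z,\nu_a\rangle>b_a,\ \langle z,\nu_{a+1}\rangle\leq b_{a+1}\}.
$$
These are three sectors of $120$ degrees, whose common vertex $z_0$ is
determined by $\langle z_0,\nu_a\rangle=b_a$. As $z_0$ is arbitrary, by
Theorem~\ref{thm:MN} we can choose $b$ so that $\gamma(S_a)=v_a$, and then
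$\sum_aP(S_a)=I(v)$.

Write $k=k_n$. Altering $k$ ballots changes each count by at most $k$. Apart
from the exceptional case, which has probability $O(1/n)=o(k/\sqrt n)$, the
victory of $a$ can therefore be overturned only in one of the two events
$$
\{q_a<N_a\leq q_a+k,\ N_{a+1}\leq q_{a+1}\},\qquad
\{q_{a+1}-k<N_{a+1}\leq q_{a+1},\ N_a>q_a\}.
$$
In the first event $N_a$ takes $k$ possible values $j$. By the de
Moivre--Laplace theorem, each of them has probability
$(\varphi(b_a)+o(1))/(\sigma\sqrt n)$, uniformly in $j$. Given $N_a=j$, the
variable $N_{a+1}$ is binomial with parameters $n-j$ and $1/2$. So the
conditional probability that $N_{a+1}\leq q_{a+1}$ converges, uniformly in $j$,
to
$$
p:=\Phi\Bigl(\frac{b_{a+1}+b_a/2}{\sqrt3/2}\Bigr)
=\Prob\bigl(\langle Z,\nu_{a+1}\rangle\leq b_{a+1}\ \big|\ \langle Z,\nu_a\rangle=b_a\bigr).
$$
The product $\varphi(b_a)\,p$ is the Gaussian length of the side of $S_a$ lying
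on the line $\{\langle z,\nu_a\rangle=b_a\}$. The second event corresponds in
the same way to the other side. The two probabilities thus add up to
$(P(S_a)+o(1))\,k/(\sigma\sqrt n)$, and it remains to sum over $a$.
\end{proof}

\begin{proposition}\label{plurality}
If $m=3$ and $1\leq k_n=o(\sqrt n)$, then the plurality rules $f_n$ satisfy
$\sqrt n\,V_{k_n}(f_n)/k_n\to3\sqrt{3/\pi}$.
\end{proposition}

\begin{proof}
Write $k=k_n$. For $a<b$ let $c$ be the remaining label, and set
$$
W_{ab}:=\{-2k\leq N_a-N_b<2k\}.
$$
The best way to make one candidate overtake the winner is to transfer to him
$k$ votes of the winner. Hence the event that the outcome can be changed is
contained in the union of the three events
$W_{ab}\cap\{N_c\leq\max(N_a,N_b)\}$, and for large $n$ it contains the three
disjoint events $W_{ab}\cap\{N_c<\min(N_a,N_b)\}$. On $W_{ab}$, both conditions
on $N_c$ are implied by $N_c<n/3-2k$ and imply $N_c\leq n/3+2k$. Each of the
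last two events has probability $1/2+o(1)$.

Given $N_c$, the difference $N_a-N_b$ is a simple random walk with $n-N_c$
steps, and $W_{ab}$ allows exactly $2k$ values of the right parity. So the
conditional probability of $W_{ab}$ is $(1+o(1))\,4k/\sqrt{4\pi n/3}$,
uniformly for $|N_c-n/3|\leq n^{2/3}$. The other values of $N_c$ have total
probability $o(1/n)$. The limit is therefore
$3\cdot\frac12\cdot4/\sqrt{4\pi/3}=3\sqrt{3/\pi}$.
\end{proof}

For a larger number of candidates we use the following generalization of the
cyclic rule. Given a bijection $\omega:[m]\to\Z/m\Z$, a ballot $y$ is completed
to a ranking by going round the cycle starting from $y$, so that candidate $a$
receives the penalty
$$
r^\omega_a(y):=\bigl(\omega(a)-\omega(y)\bigr)\bmod m\ \in\{0,\ldots,m-1\}.
$$
We split the voters into $\lfloor n/m!\rfloor$ blocks of size $m!$, ignoring the
remaining ones, and we assign to the voters of each block all the $m!$
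bijections. The candidate with the least total penalty wins, ties being broken
in favour of the smallest label.

\begin{proposition}\label{many}
Let $k_n\to\infty$, $k_n=o(\sqrt n)$. The rules $f_n$ just defined satisfy
$\mu(f_n=a)\to1/m$ and
$$
\limsup_{n\to\infty}\frac{\sqrt n}{k_n}\,V_{k_n}(f_n)\leq\sqrt{\frac{12m}{m+1}}\,\kappa_m.
$$
For plurality, $\sqrt n\,V_{k_n}(f_n)/k_n\to2\sqrt m\,\kappa_m$.
\end{proposition}

\begin{proof}
Let $a\neq b$ and $j=(\omega(b)-\omega(a))\bmod m$. The function
$r^\omega_b-r^\omega_a$ takes the value $j-m$ on $j$ ballots and the value $j$
on the other $m-j$. So it has mean $0$, variance $j(m-j)$ and oscillation $m$.
The average of this variance over a block is
$$
\frac1{m-1}\sum_{j=1}^{m-1}j(m-j)=\frac{m(m+1)}6=:2s^2.
$$
Let $\Sigma\in\R^m$ be minus the vector of total penalties, projected on the
hyperplane $\{\sum_az_a=0\}$. It is a sum of independent, identically
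distributed, bounded and centered vectors, one for each block, whose law is
invariant under permutations of the coordinates. Hence $\mu(f_n=a)\to1/m$, and
the covariance of $\Sigma$ on the hyperplane is $(1+o(1))\,ns^2$ times the
identity. The event $\{{\rm gap}(\Sigma)>h\}$ is a disjoint union of $m$ convex
sets. So the Berry--Esseen theorem for convex sets \cite{bentkus} and
\eqref{eq:gap} give, for $h\to\infty$ with $h=o(\sqrt n)$,
\begin{equation}\label{eq:gapn}
\mu\bigl({\rm gap}(\Sigma)\leq h\bigr)
=(1+o(1))\frac{\kappa_mh}{s\sqrt n}+O(n^{-1/2})
=(1+o(1))\frac{\kappa_mh}{s\sqrt n}.
\end{equation}
The outcome cannot be changed if ${\rm gap}(\Sigma)>mk_n$, and
$m/s=\sqrt{12m/(m+1)}$. This proves the first statement.

For plurality, \eqref{eq:gapn} holds for the vector of vote counts, with
$s^2=1/m$. For large $n$, the outcome can be changed if the gap is less than
$2k_n$, and it cannot be changed if the gap is larger than $2k_n$. This gives
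the second statement.
\end{proof}

\section{Optimality of the cyclic rule}

In this section we prove Theorems~\ref{general} and~\ref{main}, starting from
\eqref{eq:general}. We write $k=k_n$ and $V=V_{k_n}(f_n)$. Passing to a
subsequence, we may assume that $\sqrt n\,V/k$ converges to a finite limit
$\Lambda$, and we have to show that $\sigma_m\Lambda\geq I(v)$. Since
$k=o(\sqrt n)$, we have $V\to0$.

Let $A_a:=\{f_n=a\}$, and let $d_a(x)$ be the Hamming distance of $x$ from the
complement of $A_a$, so that
$$
V=\sum_{a=1}^m\mu(1\leq d_a\leq k).
$$
By Lemma~\ref{lines}, $\|L_i\chi_{A_a}\|_2^2\leq\mu(\partial A_a)\leq V\to0$.
Hence Theorem~\ref{thm:IM} applies, and for every $t>0$
\begin{equation}\label{eq:below}
\liminf_{n\to\infty}\sum_{a=1}^m\mathcal N_t(A_a)\geq\mathcal G_t(v).
\end{equation}

In order to bound the left hand side from above, we choose an integer
$j\in\{1,\ldots,k\}$ such that
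$$
\sum_{a=1}^m\mu(d_a=j)\leq\frac Vk,
$$
and we set $B_a:=\{d_a\geq j\}\subset A_a$. Since $d_a$ is $1$-Lipschitz,
$\partial B_a\subset\{d_a=j\}$. Moreover $\sum_a\mu(A_a\setminus B_a)\leq V$.
By \eqref{eq:lipN} and Theorem~\ref{ledoux}, for every $\eps>0$ we get
$$
\sum_{a=1}^m\mathcal N_t(A_a)\leq V+\sum_{a=1}^m\mathcal N_t(B_a)
\leq V+\bigl(\sigma_m\theta(t)+\eps\bigr)\frac{\sqrt n\,V}{k}+C(m,t,\eps)\sqrt{mV}.
$$
We let first $n\to\infty$ and then $\eps\downarrow0$. Comparing with
\eqref{eq:below}, we find
$$
\mathcal G_t(v)\leq\sigma_m\theta(t)\Lambda\qquad\text{for all $t>0$.}
$$
Dividing by $\theta(t)$ and letting $t\downarrow0$, Proposition~\ref{lownoise}
gives $I(v)\leq\sigma_m\Lambda$. This proves \eqref{eq:general}.

Statement (a) of Theorem~\ref{general} follows from \eqref{eq:general} and
Proposition~\ref{cyclic}. Statement (b) follows from Proposition~\ref{many},
because $I(v)/\sigma_m\geq2\sqrt2\,\kappa_m$ for uniform $v$, while
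$\sqrt{12m/(m+1)}<2\sqrt3$.

Finally, let $m=3$ and let $v$ be uniform. Then $\kappa_3=3/(2\sqrt\pi)$ and
$\sigma_3=\sqrt2/3$, so that
$$
\frac{I(v)}{\sigma_3}=3\kappa_3=\frac9{2\sqrt\pi}.
$$
Thus \eqref{eq:general} reduces to \eqref{eq:main}, and the other two assertions
of Theorem~\ref{main} follow from Propositions~\ref{cyclic}
and~\ref{plurality}.\qed

\end{document}
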